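# A short proof of the stopping-time theorem for path coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordewich, Dyer and Karpinski proved that a Markov chain mixes rapidly if coupled neighbouring states contract in expectation at a suitable stopping time. We give a half-page proof by a scalar recursion for total variation distance. It uses no auxiliary metric, no composition of couplings and no path coupling theorem. One estimate implies all three versions of their theorem, with improved bounds. For general stopping times, it reduces the dependence on their parameter $\gamma$ from linear to logarithmic, which we show is optimal.

## 1. Introduction

### Setting

Let $P$ be a Markov chain on a finite or countable set $\Omega$, with stationary distribution $\pi$. For $0<\varepsilon<1$, let $\tau(\varepsilon)$ be the least $t$ such that $\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\varepsilon$ for all $x$. Put
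$$\delta_t(x,y)=\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\rm TV}=\sup_{A\subseteq\Omega}\big(P^t(x,A)-P^t(y,A)\big).$$
Recall that $\delta_t$ is at most $1$, satisfies the triangle inequality and is nonincreasing in $t$. Also, $\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\sup_y\delta_t(x,y)$.

As usual in path coupling [3], $d$ is an integer-valued metric of diameter $D$, and $S$ is a set of pairs of distinct states that generates $d$. That is, any $x,y$ are joined by a path of pairs in $S$ whose lengths sum to $d(x,y)$.

For each $(x,y)\in S$ we are given a coupling $(X_t,Y_t)$ started at $(x,y)$, in which each coordinate moves according to $P$ given the joint past $\mathcal F_t$. We are also given a stopping time $T\ge1$. Write
$$R=\frac{d(X_T,Y_T)}{d(x,y)}.$$
Throughout, $k\ge1$ is an integer, $0<p\le1$, $q=1-p$ and $0\le\alpha<1$. We write $\mathbb E[Z;B]$ for $\mathbb E[Z\mathbf 1_B]$, and take $0^0=1$.

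### The theorem of Bordewich, Dyer and Karpinski

The main result of [1] concerns Markovian couplings. It consists of the following three bounds.

**Theorem A** ([1, Theorems 2.2 and 2.4]). *Let $T$ be the first time the distance changes. Suppose that $\Pr(T\le k)\ge p$ and $\mathbb E R\le\alpha$ for every starting pair in $S$. Then*
$$\tau(\varepsilon)\le\frac{k}{p(1-\alpha)}\ln\frac{eD}{\varepsilon(1-\alpha)}
\qquad\text{and}\qquad
\tau(\varepsilon)\le\frac{k(2-\alpha)}{p(1-\alpha)}\ln\frac{2eD}{\varepsilon}.\tag{1}$$

Here, as in [1], a pair in $S$ stays in $S$ until its distance changes. This is stated in [1, §2.2], and is automatic when $S$ is the set of pairs at distance $1$.

**Theorem B** ([1, Theorem 2.6]). *Let $T$ be a general stopping time. Suppose that, for every starting pair in $S$, we have $\mathbb E R\le\alpha$ and*
$$\Pr(T\le t+k\mid\mathcal F_t)\ge p,\qquad \mathbb E[R\mid\mathcal F_t]\le\gamma\qquad\text{on }\{T>t\},\text{ for all }t\ge0.\tag{2}$$
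*Then, for $D/\varepsilon\ge2$,*
$$\tau(\varepsilon)=O\!\left(\frac{k(1-\alpha+\gamma)}{p(1-\alpha)}\ln\frac D\varepsilon\right).\tag{3}$$

In [1] the first condition in (2) is printed only for $t=0$, but the proof of Lemma 2.5 there uses it for all $t$. It has to be read this way: with $t=0$ alone the statement is false (Example 3 below).

### Other previous work

Stopping times were introduced into path coupling by Dyer, Goldberg, Greenhill, Jerrum and Mitzenmacher [4]. Hayes and Vigoda [5] proved the bound $O\big(M(1-\alpha)^{-1}\ln(D/\varepsilon)\big)$ when $T\le M$, and treated unbounded $T$ by truncation. Olesker-Taylor [6, §5.1.2] gives a short inductive proof of a variant, again in rounds of fixed length. Truncation loses a factor $\ln\frac1{1-\alpha}$ even for geometric stopping times (see [2, Remark 2.3]), so these arguments do not give Theorem A.

For $k=1$, a branching argument in [2, Theorem 2.1] gives a bound like the first in (1). It has an extra factor of order $\ln(eD_2)$, where $D_2$ is the largest possible value of $d(X_T,Y_T)$.

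The proofs in [1] are the simplest I know of for Theorems A and B at full strength. For the first bound in (1), they construct a new metric, prove a contraction lemma for it by induction, and apply path coupling. The second bound needs a further two-phase argument. Theorem B needs a genealogy of "starting pairs" along evolving paths, a history-dependent potential and a second contraction lemma.

### What is new

We replace all of these steps by the following estimate.

**Theorem 1.** *Suppose that, for every starting pair in $S$ and every integer $j\ge0$,*
$$\Pr(T>jk)\le q^j\qquad\text{and}\qquad \mathbb E[R;\,T>jk]\le\alpha q^j.\tag{4}$$
*Then, for all $x,y\in\Omega$ and $n\ge0$,*
$$\delta_{nk}(x,y)\le(1+\alpha)\big(1-p(1-\alpha)\big)^n\,d(x,y).\tag{5}$$
*Consequently*
$$\tau(\varepsilon)\le\frac{k}{p(1-\alpha)}\ln\frac{e(1+\alpha)D}{\varepsilon}.\tag{6}$$

**Corollary 2.** *The hypotheses of Theorem A imply (6), and (6) implies both bounds in (1).*

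**Corollary 3.** *The hypotheses of Theorem B imply*
$$\tau(\varepsilon)\le\frac{4k\,\big(3+\ln(1+\gamma)\big)}{p(1-\alpha)}\ln\frac{2eD}{\varepsilon},\tag{7}$$
*and they imply (3).*

Remark 2.10 of [1] leaves open what dependence on $\gamma$ is needed. Corollary 3 and Example 2 show that it is logarithmic.

Several ingredients of the proof are familiar. Tracking a Lipschitz constant is the standard dual view of coupling contraction (see [7]). Induction over adjacent pairs using the strong Markov property appears in [6], and comparison with a geometric clock appears in [2]. The new step is to make that comparison for the law of $T$ *weighted by $R$*. This accounts for the correlation between $T$ and $R$ without truncation, and leaves a first-order recursion.

## 2. Proof of Theorem 1

Put
$$a_n=\sup_{(x,y)\in S}\frac{\delta_{nk}(x,y)}{d(x,y)}\quad(n\ge0),\qquad a_n=1\quad(n<0).$$
The sequence $(a_n)_{n\in\mathbb Z}$ is nonincreasing. The triangle inequality along a shortest path gives $\delta_{nk}(x,y)\le a_n\,d(x,y)$ for **all** $x,y\in\Omega$ and $n\ge0$. So it suffices to bound $a_n$.

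**Step 1: stop once.** Fix $n\ge0$ and $(x,y)\in S$, and put $t=nk$ and $N=\lceil T/k\rceil$. On $\{T\le t\}$ we have $t-T\ge(n-N)k\ge0$. On this event, the strong Markov property gives, for any $A\subseteq\Omega$,
$$\Pr(X_t\in A\mid\mathcal F_T)-\Pr(Y_t\in A\mid\mathcal F_T)\le\delta_{t-T}(X_T,Y_T)\le a_{n-N}\,d(X_T,Y_T).$$
The event $\{T>t\}$ has probability at most $q^n$, and there the left side is at most $1\le d(x,y)$. Taking expectations, and then the supremum over $A$,
$$\frac{\delta_{nk}(x,y)}{d(x,y)}\le q^n+\mathbb E[R\,a_{n-N}].\tag{8}$$

**Step 2: compare with a geometric law.** Since $\{N>j\}=\{T>jk\}$, the second condition in (4) says exactly that
$$\mathbb E[R\,f(N)]\le\alpha\sum_{i\ge1}pq^{i-1}f(i)$$
for each step function $f(i)=\mathbf 1_{i>j}$ with $j\ge0$. Every nonnegative nondecreasing function on $\{1,2,\dots\}$ is a sum of nonnegative multiples of these. So the inequality also holds for $f(i)=a_{n-i}$. Substituting in (8) and taking the supremum over $S$,
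$$a_n\le u_n:=q^n+\alpha p\sum_{i\ge1}q^{i-1}a_{n-i}.$$

**Step 3: iterate.** We have $u_0=1+\alpha$. Splitting off the term $i=1$ gives
$$u_{n+1}=q\,u_n+\alpha p\,a_n\le(q+\alpha p)\,u_n.$$
Since $q+\alpha p=1-p(1-\alpha)$, this proves (5).

The distance from stationarity at time $nk$ is therefore at most $(1+\alpha)De^{-p(1-\alpha)n}$. This is at most $\varepsilon$ for
$$n=\left\lceil\frac{\ln((1+\alpha)D/\varepsilon)}{p(1-\alpha)}\right\rceil\le\frac{1+\ln((1+\alpha)D/\varepsilon)}{p(1-\alpha)},$$
which proves (6). $\qquad\blacksquare$

## 3. Deduction of Theorems A and B

Condition (2), applied at $t=0,k,2k,\dots$, gives
$$\Pr(T>jk)\le q^j,\qquad \mathbb E[R;\,T>jk]\le\gamma\Pr(T>jk)\le\gamma q^j.\tag{9}$$

**Proof of Corollary 2.** On $\{T>t\}$, the pair $(X_t,Y_t)$ lies in $S$ and has distance $d(x,y)$, and $T-t$ is its own distance-change time. By the Markov property, (2) holds with $\gamma=\alpha$. Then (9) is (4), so (6) holds. Both bounds in (1) follow, since $1+\alpha\le\min\{\frac1{1-\alpha},\,2\}$ and $2-\alpha\ge1$. $\qquad\blacksquare$

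**Proof of Corollary 3.** We use longer blocks. Put
$$s=\big\lceil p^{-1}\ln(4+4\gamma)\big\rceil,\qquad\bar\alpha=\frac{1+\alpha}2,$$
so that $q^s\le1/(4+4\gamma)$. For $j\ge1$, (9) gives
$$\Pr(T>jsk)\le2^{-j},\qquad\mathbb E[R;\,T>jsk]\le4^{-j}\le\bar\alpha\,2^{-j}.$$
For $j=0$ we have $\mathbb E R\le\alpha\le\bar\alpha$. So Theorem 1 applies with $(sk,\frac12,\bar\alpha)$ in place of $(k,p,\alpha)$, and gives
$$\tau(\varepsilon)\le\frac{4sk}{1-\alpha}\ln\frac{2eD}{\varepsilon}.$$
Since $s\le(3+\ln(1+\gamma))/p$, this proves (7).

To obtain (3), note that (2) at $t=0$ gives $\mathbb E R\le\gamma$. We may therefore replace $\alpha$ by $\min\{\alpha,\gamma\}$, which does not increase the expression in (3). Once $\alpha\le\gamma$, we have
$$3+\ln(1+\gamma)\le4\max\{1,\gamma\}\le4(1-\alpha+\gamma),$$
so (7) implies (3). $\qquad\blacksquare$

## 4. Sharpness

The proofs above are complete. The examples in this section only show what cannot be improved.

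**Example 1: the rate in (5) is exact.** Let $d(x,y)=1$ for all $x\ne y$. At each step a clock rings with probability $p$. When it rings, with probability $1-\alpha$ both copies jump to the same sample from $\pi$. In all other cases they stay put. Let $T$ be the first ring. Then (4) holds with equality for $k=1$, and $\delta_n(x,y)=(1-p(1-\alpha))^n$ for $x\ne y$.

**Example 2: the factor $\ln\gamma$ in (7) is necessary.** Fix $L\ge2$ and $\alpha\in[\frac12,1)$, and let $Q=\{0,1\}^L$. The states are the pairs $(i,A)$ with $1\le i\le L$ and $A\subseteq Q$, where all the $(i,\emptyset)$ are identified to a single state $o$. Let $S$ join $(i,A)$ to $(i,B)$ when $|A\triangle B|=1$, and let $d$ be the graph distance. The graph consists of $L$ hypercubes glued at $o$, so $d((i,A),(i,B))=|A\triangle B|$ and $D=2^{L+1}$.

To move from $(i,A)$, toss a fair bit $b$ and put
$$A'=\{v\in Q:\ (v_1,\dots,v_{i-1},b,v_{i+1},\dots,v_L)\in A\}.$$
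If $i<L$, go to $(i+1,A')$. If $i=L$, go to $(1,A')$ with probability $\alpha$, and to $o$ otherwise. The unique stationary distribution is the point mass at $o$.

Couple two copies by using the same coins. Start from $(i,A)$ and $(i,B)$ with $A\triangle B=\{w\}$, and let $T$ be the minimum of the meeting time and $L-i+1$. On $\{T>t\}$, the symmetric difference consists of the $2^t$ points that agree with $w$ outside coordinates $i,\dots,i+t-1$. The next bit doubles this set if $b=w_{i+t}$, and empties it otherwise. Hence, on $\{T>t\}$,
$$\Pr(T=t+1\mid\mathcal F_t)\ge\tfrac12,\qquad\mathbb E[R\mid\mathcal F_t]=\alpha2^t.$$
So the hypotheses of Theorem B hold with $k=1$, $p=\frac12$ and $\gamma=\alpha2^{L-1}$.

Started from $(1,Q)$, the chain is away from $o$ at time $t$ with probability $\alpha^{\lfloor t/L\rfloor}$. Therefore
$$\tau(\varepsilon)\ge\frac{L\ln(1/\varepsilon)}{\ln(1/\alpha)}\ge\frac{L\ln(1/\varepsilon)}{2(1-\alpha)}.$$
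For $\varepsilon\le1/D$, this matches (7) up to an absolute constant.

For an irreducible example, let both copies jump to the same uniformly random state with probability $\eta$ at each step. The hypotheses still hold. For fixed $\varepsilon$, the lower bound persists for small $\eta$ by continuity.

**Example 3: in Theorem B, $\Pr(T\le k)\ge p$ alone is not enough.** Let $\Omega=\{0,1\}^2$, with $d(x,y)=1$ for all $x\ne y$. At each step, resample the second bit uniformly, and with probability $\eta$ also resample the first. Use the same randomness in both copies. Let $T=1$ if the second bit is $0$ at time $1$, and otherwise let $T$ be the meeting time.

For every $\eta>0$ we have $\Pr(T\le1)\ge\frac12$, $\mathbb E R\le\frac12$, $R\le1$ and $D=1$. But the distance from stationarity at time $t$ is at least $\frac12(1-\eta)^t$, so $\tau(1/4)\to\infty$ as $\eta\to0$.

## References

Theorem and section numbers for [1], [2] and [6] refer to the arXiv versions.

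[1] M. Bordewich, M. Dyer and M. Karpinski, *Metric construction, stopping times and path coupling*, arXiv:math/0511202 (2005). Conference version: *Stopping times, metrics and approximate counting*, ICALP 2006, 108–119.

[2] M. Bordewich, M. Dyer and M. Karpinski, *Path coupling using stopping times and counting independent sets and colorings in hypergraphs*, Random Structures & Algorithms 32 (2008), 375–399. arXiv:math/0501081.

[3] R. Bubley and M. Dyer, *Path coupling: a technique for proving rapid mixing in Markov chains*, FOCS 1997, 223–231.

[4] M. Dyer, L. A. Goldberg, C. Greenhill, M. Jerrum and M. Mitzenmacher, *An extension of path coupling and its application to the Glauber dynamics for graph colorings*, SIAM J. Comput. 30 (2001), 1962–1975.

[5] T. P. Hayes and E. Vigoda, *Variable length path coupling*, Random Structures & Algorithms 31 (2007), 251–272.

[6] S. Olesker-Taylor, *Metastability in loss networks with dynamic alternative routing*, arXiv:2008.08691.

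[7] Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009), 810–864.
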